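\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Stability of Semigroups on $L_p$ that are Positive at a Thin Set of Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Weis, $s(A)=\omega(A)$ for every positive strongly continuous
semigroup $(e^{tA})_{t\ge0}$ on $L_p$. We show that it is enough for $e^{tA}$
to be positive when $t$ lies in a set that is not a weak Dirichlet set. The
times of positivity may then form a closed set of measure zero. The result
holds on noncommutative $L_p$ spaces, $1\le p<\infty$, and for this class of
spaces the condition on the set is also necessary. On classical $L_p$ spaces,
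$1<p<\infty$, the same condition is necessary and sufficient for a version in
which positivity is only approximate, and only eventual along each orbit.
\end{abstract}

\maketitle

Let $(e^{tA})_{t\ge0}$ be a strongly continuous semigroup on a complex Banach
space. Its spectral bound $s(A)=\sup\Re\sigma(A)$ never exceeds its growth
bound $\omega(A)=\lim_{t\to\infty}t^{-1}\log\|e^{tA}\|$, and it may be strictly
smaller, even on Hilbert space \cite{Z}. Weis \cite{We} proved that the two
agree for positive semigroups on $L_p$, $1\le p<\infty$, and Montgomery-Smith
\cite{M} gave a short proof. Vogt \cite{V} showed that it suffices for $e^{tA}$
to be positive for all large $t$, and Arnold \cite{A} that it suffices for each
orbit starting in the positive cone to be eventually positive. Coine, Laforge
and Ricard \cite{CLR} extended Weis's theorem to noncommutative $L_p$ spaces.

All of these results ask for positivity on a half-line of times. Here we
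determine which sets of times can take its place. A closed set
$K\subseteq\R$ is a \emph{weak Dirichlet set} if
$\limsup_{|\xi|\to\infty}|\hat\mu(\xi)|=1$ for every probability measure $\mu$
on $K$, where $\hat\mu(\xi)=\int e^{-i\xi t}\,d\mu(t)$. A compact set $K$ is a
\emph{Dirichlet set} if $e^{i\xi_jt}\to1$ uniformly on $K$ for some sequence
$\xi_j\to\infty$ (see \cite{K}). Finite sets are Dirichlet sets, and countable
closed sets are weak Dirichlet sets.

We write $L_p(\M)$ for the $L_p$ space of a von Neumann algebra $\M$ with a
normal semifinite faithful trace $\tau$. The classical spaces $L_p(\Omega)$,
with $\Omega$ sigma-finite, are the case $\M=L_\infty(\Omega)$. An operator is
positive if it preserves the positive cone.

\begin{theorem}\label{main}
Let $1\le p<\infty$, and let $K$ be a nonempty closed subset of $\R$ contained
in $(0,\infty)$.
\begin{enumerate}
\item[(i)] Suppose that $K$ is not a weak Dirichlet set. If $e^{tA}$ is a
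strongly continuous semigroup on $L_p(\M)$ that is positive for every $t\in K$,
then $\omega(A)=s(A)$. This number lies in $\sigma(A)$ if it is finite.
\item[(ii)] Suppose that $K$ is a weak Dirichlet set. Then there is a strongly
continuous semigroup on some $L_p(\M)$ that is positive for every $t\in K$,
with $s(A)=1/2$ and $\omega(A)=1$. Here $\M$ is a direct sum of matrix algebras.
If $K$ is a Dirichlet set, the space may be taken to be $\ell_p$.
\end{enumerate}
\end{theorem}

Theorem~\ref{classical} below is a companion result on classical spaces, which
contains the theorem of Arnold.

Let us check that part (i) is not covered by the earlier results, even on
classical $L_p$. Rudin \cite{Ru} constructed a rationally independent compact
set $K$ carrying a probability measure whose Fourier transform vanishes at
infinity. After restricting and reflecting, we may assume that
$K\subset(0,\infty)$. The additive semigroup $\Sigma$ generated by $K\cup\{0\}$
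is closed. It has measure zero, for otherwise Steinhaus's theorem would show
that $K$ generates the group $\R$, contrary to independence. Let
$w(s)=\min\{1,\operatorname{dist}(s,\Sigma)\}$, and let $S_t$ be the right shift
on $L_p(0,\infty)$. The operators
\[
 (f,c)\mapsto\Bigl(S_tf,\ e^{-t}c+e^{-t}\int_0^\infty
 \bigl(w(s)-w(s+t)\bigr)e^{-s}f(s)\,ds\Bigr)
\]
form a strongly continuous semigroup on $L_p(0,\infty)\oplus\C$, being similar
to $S_t\oplus e^{-t}$. They are positive exactly when $t\in\Sigma$. On the
$\ell_p$ sum of countably many copies, there is even a positive vector whose
orbit is not eventually positive.

The proof of Theorem~\ref{main} rests on five lemmas. We write $T_t=e^{tA}$,
$M=\sup_{0\le t\le2}\|T_t\|$, and $T_\gamma f=\int T_tf\,d\gamma(t)$ for a
measure $\gamma$ on $[0,\infty)$. A probability measure $\mu$ satisfies
\emph{Cram\'er's condition} if $\limsup_{|\xi|\to\infty}|\hat\mu(\xi)|<1$. In
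that case
\begin{equation}\label{gap}
 \sup_{|\xi|\ge\delta}|\hat\mu(\xi)|<1\qquad\text{for every }\delta>0,
\end{equation}
because $|\hat\mu(\xi)|=1$ implies $|\hat\mu(j\xi)|=1$ for all integers $j$.
The letter $\kappa$ denotes constants whose value may change.

The first lemma uses the following convolution inequality
\cite[Corollary 2.8]{CLR}, whose commutative form underlies the proof in
\cite{M}. If $k(s)$ is a strongly continuous, compactly supported family of
positive operators on $L_p(\M)$, then convolution with $k$ has norm at most
$\|\int k(s)\,ds\|$ on $L_p(\R;L_p(\M))$.

\begin{lemma}\label{lower}
Let $T_t$ act on $L_p(\M)$, $1<p<\infty$. Let $\nu$ be a compactly supported
probability measure on $[0,\infty)$, and suppose that $T_t$ is positive on the
support of $\nu$. Then for every $b\ge0$,
\[
 2M^2\|T_\nu\|\ge\nu([b,b+1])\,\|T_{b+2}\|.
\]
\end{lemma}

\begin{proof}
Apply the convolution inequality to $k(s)=\int\psi(s-t)T_t\,d\nu(t)$, where
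$\psi$ runs through a nonnegative, continuous, compactly supported approximate
identity. In the limit we find that
$\Phi\mapsto\int T_t\Phi(\cdot-t)\,d\nu(t)$ has norm at most $\|T_\nu\|$. The
function $\Phi(s)=\chi_{[0,2]}(s)T_sf$ has norm at most $2M\|f\|$, and its
image is $s\mapsto\nu([s-2,s])T_sf$. For $b+1\le s\le b+2$, this vector has
norm at least $\nu([b,b+1])\|T_{b+2}f\|/M$.
\end{proof}

The next lemma gives an estimate in the opposite direction, and involves no
positivity. Its first step is a standard transference argument (see \cite{H}).
A related spectral mapping theorem, for bounded semigroups on Hilbert space and
measures whose Fourier transforms vanish at infinity, is
\cite[Theorem 7.3]{BGT}.

\begin{lemma}\label{upper}
Let $T_t$ act on $L_p(\M)$, $1<p<\infty$, and suppose that $0\notin\sigma(A)$.
Let $\mu$ be a compactly supported probability measure on $[0,\infty)$
satisfying Cram\'er's condition. Then there are positive integers $r$ and
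$\Lambda$ such that, for all $k\ge1$ and $a\ge1$, the measure
$\nu_k=\mu^{*rk}$ is supported in $[0,k\Lambda]$, and
\[
 \|T_aT_{\nu_k}\|\le M(k\Lambda+1)\,2^{-k}
 \sup_{a-1\le t\le a+k\Lambda}\|T_t\|.
\]
\end{lemma}

\begin{proof}
For a measure $\gamma$, let $N(\gamma)$ be the norm of
$\Phi\mapsto\int\Phi(\cdot+t)\,d\gamma(t)$ on $L_p(\R;L_p(\M))$. This is
submultiplicative under convolution. By Plancherel's theorem, complex
interpolation and duality,
\[
 N(\gamma)\le\|\gamma\|^{1-\theta}\|\hat\gamma\|_\infty^\theta,
 \qquad\theta=2\min\{1/p,1-1/p\}>0.
\]
Suppose that $\gamma$ is supported in $[0,L]$. Taking
$\Phi(s)=\chi_{[a-1,a+L]}(s)T_sf$ gives
\begin{equation}\label{transfer}
\begin{split}
 \|T_aT_\gamma f\|&\le M\Bigl(\int_{a-1}^a\|T_sT_\gamma f\|^p\,ds\Bigr)^{1/p}\\
 &\le M(L+1)N(\gamma)\,\|f\|\sup_{a-1\le t\le a+L}\|T_t\|.
\end{split}
\end{equation}

Fix an integer $h\ge8\|A^{-1}\|$, and let $\phi$ be the uniform probability
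measure on $[0,h]$, so that $T_\phi=h^{-1}A^{-1}(T_h-I)$. Put
\[
 \alpha=\mu^{*r}*(\delta_0-\phi),\qquad\beta=\mu^{*r}*(\delta_h-\delta_0).
\]
Both have total variation at most $2$. Since $1-\hat\phi$ is continuous and
vanishes at $0$, it follows from \eqref{gap} that $\|\hat\alpha\|_\infty\to0$
as $r\to\infty$. Fix $r$ with $N(\alpha)\le1/4$, and fix $\Lambda$ so that
$\mu^{*r}$, $\alpha$ and $\beta$ are supported in $[0,\Lambda]$. Now
$T_\mu^r=T_\alpha+h^{-1}A^{-1}T_\beta$, and all of these operators commute.
Hence
\[
 T_aT_{\nu_k}=\sum_{j=0}^k\binom kj(h^{-1}A^{-1})^j\,
 T_aT_{\alpha^{*(k-j)}*\beta^{*j}}.
\]
Apply \eqref{transfer} to each term, and note that
$\sum_j\binom kj8^{-j}4^{-(k-j)}2^j=2^{-k}$.
\end{proof}

Interpolation gives nothing when $p=1$, and we shall use the next two lemmas
instead. The first is a special case of the main theorem of \cite{Ri}.

\begin{lemma}\label{mazur}
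For $x\in L_1(\M)$ with polar decomposition $x=u|x|$, put
$\mathfrak m(x)=u|x|^{1/2}$. For each $R>0$ there is a constant $\kappa$ such
that, whenever $\|x\|_1,\|y\|_1\le R$,
\[
 \|\mathfrak m(x)-\mathfrak m(y)\|_2^2\le\kappa\|x-y\|_1,\qquad
 \|x-y\|_1\le\kappa\|\mathfrak m(x)-\mathfrak m(y)\|_2.
\]
\end{lemma}

\begin{lemma}\label{jordan}
Let $a,b,x\in L_1(\M)$, with $a,b\ge0$ and $x=x^*$. Put $d=\|a-b-x\|_1$ and
$\eta=\tau(a+b)-\|x\|_1+d$. Then $\eta\ge0$, and
\[
 \bigl\|a+b-|x|\bigr\|_1\le2\sqrt{\eta\,\tau(a+b)}+\eta+2d.
\]
\end{lemma}

\begin{proof}
Let $e$ be the support projection of the positive part of $x$, and let
$e'=1-e$. Then
\[
 2\tau(ae')+2\tau(be)=\tau(a+b)-\tau\bigl((a-b)(e-e')\bigr)\le\eta.
\]
By the Cauchy--Schwarz inequality,
$\|a-eae\|_1\le2(\tau(a)\tau(ae'))^{1/2}$ and
$\|b-e'be'\|_1\le2(\tau(b)\tau(be))^{1/2}$. These two bounds add up to at most
$2\sqrt{\eta\,\tau(a+b)}$. Finally,
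\[
 eae+e'be'-|x|=e(a-b-x)e-e'(a-b-x)e'+ebe+e'ae',
\]
which has norm at most $2d+\eta$.
\end{proof}

Our examples will be built from the following standard property of weak
Dirichlet sets.

\begin{lemma}\label{dirichlet}
Let $K$ be a compact weak Dirichlet set, let $n$ be a positive integer, and let
$\epsilon>0$. Then there are $\pi_1,\dots,\pi_d\ge0$ with sum $1$ such that
\[
 \sum_{k=1}^d\pi_k|e^{inkt}-1|^2<\epsilon^2\qquad(t\in K).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure on $K$. There are $\xi_j\to\infty$,
convergent modulo $n$, such that $\hat\mu(\xi_j)\to\zeta$ with $|\zeta|=1$.
Then $e^{-i\xi_jt}\to\zeta$ in $L_2(\mu)$. Taking differences of the $\xi_j$,
and using that $K$ is bounded, we obtain
$\inf_{k\ge1}\int|e^{inkt}-1|^2\,d\mu(t)=0$. If the lemma were false, the
convex hull of the functions $|e^{inkt}-1|^2$ in $C(K;\R)$ would miss the open
convex set $\{g:\max g<\epsilon^2\}$. The Hahn--Banach theorem would then give
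a probability measure for which this infimum is at least $\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
There is nothing to prove if $\omega(A)=-\infty$. Otherwise we may assume that
$\omega(A)=0$, so that $1\le\|T_t\|\le e^{o(t)}$, and we must show that
$0\in\sigma(A)$. The set $K$ carries a measure $\mu$ satisfying Cram\'er's
condition. Restricting $\mu$ to a large compact set and normalizing, we may
assume that it has compact support. Rescaling time, we may assume that
$1\in K$. Replacing $\mu$ by $(\mu+\delta_1)/2$, we may assume that
$\mu(\{1\})\ge1/2$.

First let $1<p<\infty$, and suppose that $0\notin\sigma(A)$. By
Lemma~\ref{upper}, we have $\|T_1T_{\nu_k}\|\le2^{-k}e^{o(k)}$. But $T_t$ is
positive on the support of $\delta_1*\nu_k$, and this measure gives mass at
least $1/(k\Lambda)$ to some interval of length one. So Lemma~\ref{lower} gives
$\|T_1T_{\nu_k}\|\ge1/(2M^2k\Lambda)$, a contradiction for large $k$.

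Now let $p=1$. We claim that for every $\delta>0$ there is a unit vector $g$
with
\begin{equation}\label{almost}
 \int\|T_tg-g\|_1\,d\mu(t)\le\delta.
\end{equation}
Fix $0<\epsilon<1$, and put $\rho=\sum_{k\ge0}(1+\epsilon)^{-k}\mu^{*k}$. Then
$\int\|T_t\|\,d\rho(t)<\infty$, so we may define $w=T_\rho^*1\in\M$. We have
$w\ge1$ and $T_\mu^*w\le(1+\epsilon)w$. Let $\|x\|_w=\|w^{1/2}xw^{1/2}\|_1$,
which is an equivalent norm. For self-adjoint $x$, let
\[
 x^\pm=w^{-1/2}(w^{1/2}xw^{1/2})_\pm w^{-1/2},
\]
where the lower signs denote the usual positive and negative parts. Then
$x=x^+-x^-$, and
\begin{equation}\label{weight}
 \int\|T_ux\|_1\,d\rho(u)\le\tau\bigl(w(x^++x^-)\bigr)=\|x\|_w,
\end{equation}
with equality if $x\ge0$.

The spectral radius of the positive operator $T_1$ is $1$, and belongs to its
spectrum. So there are unit vectors $f_n$ with $T_1f_n-f_n\to0$. Let
$\Phi_n(s)$ be the self-adjoint part of $T_{\{s\}}f_n$, where $\{s\}$ is the
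fractional part of $s$. Since $\|T_{\{s\}}f_n\|_1\ge\|T_1f_n\|_1/M$, we may
multiply the $f_n$ by a bounded sequence of complex numbers so that
$\int_0^1\|\Phi_n(s)\|_w\,ds=1$ for large $n$. Positive operators commute with
taking adjoints. Therefore
\[
 T_t\Phi_n(s)-\Phi_n(s+t)\to0
\]
uniformly for $s\in\R$ and $t$ in the support of $\mu$. Put
$F_n=\int_0^1(\Phi_n(s)^++\Phi_n(s)^-)\,ds$, so that $F_n\ge0$ and
$\|F_n\|_w=1$. We apply Lemma~\ref{jordan}, after multiplying on both sides by
$w^{1/2}$, to
\[
 a=T_t\bigl(\Phi_n(s)^+\bigr),\qquad b=T_t\bigl(\Phi_n(s)^-\bigr),\qquad
 x=\Phi_n(s+t),
\]
and average with respect to $ds\,d\mu(t)$, $0\le s\le1$. The average of
$\tau(w(a+b))$ is $\tau(wT_\mu F_n)\le1+\epsilon$, that of $\|x\|_w$ is $1$, and
that of $d$ tends to $0$. Thus the average of $\eta$ is at most
$\epsilon+o(1)$. By the Cauchy--Schwarz inequality and the periodicity of
$\Phi_n$, for large $n$ we obtain
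\[
 \int\|T_tF_n-F_n\|_w\,d\mu(t)\le5\sqrt\epsilon.
\]
Now \eqref{weight} gives
\[
 \iint\|T_tT_uF_n-T_uF_n\|_1\,d\mu(t)\,d\rho(u)\le5\sqrt\epsilon,\qquad
 \int\|T_uF_n\|_1\,d\rho(u)=1.
\]
Hence for some $u$, the vector $g=T_uF_n/\|T_uF_n\|_1$ satisfies
\eqref{almost} with $\delta=5\sqrt\epsilon$. This proves the claim.

To finish, we transfer a Poincar\'e inequality from $L_2$ to $L_1$ by the Mazur
map, a device familiar from the theory of expanders (see \cite{O}). Constants
will not depend on $\delta$. From \eqref{almost} we have
$\|T_1g-g\|_1\le2\delta$. So the function $\Phi(s)=T_{\{s\}}g$ satisfies
\[
 \int\!\!\int_0^1\|\Phi(s+t)-\Phi(s)\|_1\,ds\,d\mu(t)\le\kappa\delta.
\]
Let $\Psi=\mathfrak m\circ\Phi$. By Parseval's identity and Lemma~\ref{mazur},
\[
 \sum_{j\ne0}2\bigl(1-\Re\hat\mu(2\pi j)\bigr)\|\hat\Psi(j)\|_2^2
 =\int\!\!\int_0^1\|\Psi(s+t)-\Psi(s)\|_2^2\,ds\,d\mu(t)\le\kappa\delta.
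\]
By \eqref{gap}, it follows that
$\int_0^1\!\int_0^1\|\Psi(s)-\Psi(s')\|_2^2\,ds\,ds'\le\kappa\delta$. Using
Lemma~\ref{mazur} again, we see that $\bar g=\int_0^1T_sg\,ds$ satisfies
$\int_0^1\|T_sg-\bar g\|_1\,ds\le\kappa\sqrt\delta$. Consequently
\[
 \|\bar g\|_1\ge(1-2\delta)/M-\kappa\sqrt\delta,\qquad
 \|A\bar g\|_1=\|T_1g-g\|_1\le2\delta.
\]
Letting $\delta\to0$ shows that $0\in\sigma(A)$.
\end{proof}

Like the examples in \cite{Z} and \cite{M}, ours combine large nilpotent blocks
with fast rotations. Let $C_n$ be the $n\times n$ matrix with ones just above
the diagonal and zeros elsewhere. On $\ell_p^n$ we have $\|C_n\|\le1$ and
$\sup_n\|e^{tC_n}\|=e^t$, while for fixed $n$ the norm $\|e^{tC_n}\|$ grows at
most polynomially. Suppose that $B$ generates a bounded group with
$\|B^{-1}\|\le\kappa/n$, and that $N$ is a nilpotent operator commuting with
the group, with $\|N\|\le3$. Then $\sigma(B+N)\subseteq i\R$, and a Neumann
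series shows that
\begin{equation}\label{resolvent}
 \|(\lambda-B-N)^{-1}\|\le2\kappa/n\qquad\text{if }n\ge2\kappa(|\lambda|+3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $t_0=\min K>0$. Fix $n$, and write $C=C_n$. We first perturb
$G_0=C\oplus\frac12$ by a similarity. Let $\one$ be the column vector of ones.
The vectors $u=(\frac12-C)^{-1}\one$ and $v=(\frac12-C^T)^{-1}\one$ have
strictly positive entries. Put
\[
 Y=\begin{bmatrix}0&u\\-v^T&0\end{bmatrix},\qquad V=I+\delta Y,\qquad
 G=VG_0V^{-1}.
\]
Since $G=G_0+\delta(YG_0-G_0Y)V^{-1}$, we have
\[
 G=G_0+\begin{bmatrix}\delta^2\one v^T&\delta\one\\
 \delta\one^T&-\delta^2\one^Tu\end{bmatrix}+O(\delta^3).
\]
Fix $\delta>0$ so small that $\|V-I\|\le1/2$ on $\ell_p^{n+1}$, and all entries
of $G-(C\oplus0)$ are strictly positive. Then the same is true of the entries
of $e^{tG}-e^{t(C\oplus0)}$ for $t>0$. The spectral radius of $G$ is $1/2$, so
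by Perron's theorem $e^{-t/2}e^{tG}$ converges to a matrix with strictly
positive entries. Hence there is $\eta>0$ such that
\begin{equation}\label{margin}
 \text{all entries of }e^{tG}-e^{t(C\oplus0)}\text{ are at least }
 \eta e^{t/2}\qquad(t\ge t_0).
\end{equation}

Choose $L\ge t_0$ so that $96\|e^{tC}\|\le\eta e^{t/2}$ for $t\ge L$. Apply
Lemma~\ref{dirichlet} to $K\cap[0,L]$. Regard $H=\C^d$ as a real Hilbert space,
with the orthogonal group $U_t=e^{tB}=\operatorname{diag}(e^{inkt})_{k\le d}$
and the unit vector $x=(\sqrt{\pi_k})_{k\le d}$. Then $\|B^{-1}\|\le1/n$, and
if $\epsilon$ is small enough,
\begin{equation}\label{small}
 48\|e^{tC}\|\,|U_tx-x|\le\eta e^{t/2}\qquad(t\in K).
\end{equation}

Let $E=\ell_p^n(H)\oplus_p\R$. We write $(c,y)$ for the element
$(c_1x+y_1,\dots,c_nx+y_n,c_{n+1})$, where $c\in\R^{n+1}$ and $y_j\in x^\perp$,
and we set $y_{n+1}=0$. Let $\Gamma$ be the cone on which $|y_j|\le c_j$ for
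all $j$. Define $\tilde V(c,y)=(Vc,y)$, so that $\|\tilde V-I\|\le1/2$, and put
\[
 D_n=\tilde V\bigl((I\otimes B+C\otimes I)\oplus\tfrac12\bigr)\tilde V^{-1},
 \qquad
 e^{tD_n}=\tilde V\bigl((e^{tC}\otimes U_t)\oplus e^{t/2}\bigr)\tilde V^{-1}.
\]
Let $Q$ be the orthogonal projection onto $x^\perp$. The operator $U_t$ differs
from $I-Q+QU_tQ$ by at most $2|U_tx-x|$ in norm. Therefore $e^{tD_n}$ differs
by at most $6\|e^{tC}\|\,|U_tx-x|$ from the operator
\[
 (c,y)\mapsto\bigl(e^{tG}c,\ (e^{tC}\otimes QU_t)y\bigr).
\]
Suppose that $t\in K$, and that $(c,y)\in\Gamma$ has $\sum c_j=1$, so that its
norm is at most $2$. By \eqref{margin}, its image $(c'',y'')$ under the last
operator satisfies $c_j''-|y_j''|\ge\eta e^{t/2}$. So by \eqref{small}, the
vector $(c',y')=e^{tD_n}(c,y)$ satisfies
\begin{equation}\label{inside}
 c_j'-|y_j'|\ge\eta/2\qquad(1\le j\le n+1).
\end{equation}

Next we realize $\Gamma$ by matrices. Using anticommuting self-adjoint
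unitaries, choose a linear map $\gamma$ from $x^\perp$ into the self-adjoint
$m\times m$ matrices of trace zero, for some $m$, with $\gamma(z)^2=|z|^2I$.
Let $\M_n$ be the direct sum of $n$ copies of the $m\times m$ matrices and one
copy of $\C$, with the normalized trace on each summand. Identify $(c,y)$ with
\[
 \bigl(c_1+\gamma(y_1),\dots,c_n+\gamma(y_n),c_{n+1}\bigr)\in\M_n.
\]
The eigenvalues of $c_j+\gamma(y_j)$ are $c_j\pm|y_j|$, with equal
multiplicities. Thus the complexification of $E$ embeds in $L_p(\M_n)$ with
absolute constants, and $\Gamma$ is the set of its positive elements. Let $\Pi$
be the projection onto this subspace that is orthogonal for the trace. For
self-adjoint $a=(a_j)$, we have $\Pi a=(c,y)$, where $c_j=\tau(a_j)$ and
$\langle y_j,z\rangle=\tau(a_j\gamma(z))$. Since $|y_j|\le\tau(|a_j|)$, the
projection $\Pi$ is positive, preserves the trace, and has norm at most $4$ on
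$L_p(\M_n)$.

Choose $\lambda_n>0$ with $4e^{-\lambda_nt_0}\le\eta$, and let
$A_n=D_n\Pi-\lambda_n(I-\Pi)$. If $a\ge0$, $\tau(a)=1$ and $t\in K$, then
$\Pi a\le2$, and \eqref{inside} gives
\[
 e^{tA_n}a=e^{tD_n}\Pi a+e^{-\lambda_nt}(a-\Pi a)
 \ge\eta/2-2e^{-\lambda_nt_0}\ge0.
\]
Moreover $\kappa^{-1}\|e^{tC_n}\|\le\|e^{tA_n}\|\le\kappa e^t$, with $\kappa$
absolute. So $e^{tA}=\bigoplus_ne^{tA_n}$ is a strongly continuous semigroup on
$L_p(\bigoplus_n\M_n)$, positive for $t\in K$, with $\omega(A)=1$. Each $A_n$
has the eigenvalue $1/2$, and
$\sigma(A_n)\subseteq i\R\cup\{1/2,-\lambda_n\}$. If $\Re\lambda>1/2$, then
$\sup_n\|(\lambda-A_n)^{-1}\|<\infty$ by \eqref{resolvent}. Hence $s(A)=1/2$.

If $K$ is a Dirichlet set, we can achieve \eqref{small} with $H=\C$, $x=1$ and
$U_t=e^{i\xi t}$ for some $\xi\ge n$. Then $x^\perp$ is one-dimensional, so
$\gamma$ may be taken to have diagonal values, and we may replace the matrix
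algebras by their diagonals. The resulting space is $\ell_p$, up to a
lattice isometry.
\end{proof}

One may ask whether the weak Dirichlet condition remains the dividing line when
only classical spaces are allowed. The next result shows that it does, if small
errors in positivity are permitted. Part (i) with $\Sigma=[0,\infty)$ and
$P_t=e^{tA}$ is the theorem of Arnold \cite{A}. As in that paper, a Baire
category argument supplies a uniform domination, and as in \cite{M} and
\cite{V}, this is applied to $p$th power means along an orbit.

\begin{theorem}\label{classical}
Let $1<p<\infty$, and let $\Sigma$ be a closed additive subsemigroup of
$[0,\infty)$ that contains a positive number.
\begin{enumerate}
\item[(i)] Suppose that $\Sigma$ is not a weak Dirichlet set. Let $e^{tA}$ be a
strongly continuous semigroup on $L_p(\Omega)$, and let $P_t$, $t\in\Sigma$, be
bounded operators with
\[
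 \|e^{tA}-P_t\|=o(\|e^{tA}\|)\qquad(t\to\infty,\ t\in\Sigma).
\]
Suppose that for each $f\ge0$, we have $P_tf\ge0$ for all sufficiently large
$t\in\Sigma$, depending on $f$. Then $\omega(A)=s(A)$, and this number lies in
$\sigma(A)$ if it is finite.
\item[(ii)] Suppose that $\Sigma$ is a weak Dirichlet set, and let $\delta>0$.
Then on some $L_p(\Omega)$ there are a strongly continuous semigroup $e^{tA}$
and positive operators $P_t$ such that $\|e^{tA}-P_t\|\le\delta e^{-t}$ for all
$t\in\Sigma$, while $s(A)=0$ and $\omega(A)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) As before, we may assume that $\omega(A)=0$, that $1\in\Sigma$, and that
$\Sigma$ carries a compactly supported measure $\mu$ satisfying Cram\'er's
condition. Suppose that $0\notin\sigma(A)$.

The positive cone is the union over integers $j$ of the closed cones
\[
 \{f\ge0:P_tf\ge0\text{ for all }t\in\Sigma\text{ with }t\ge j\}.
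\]
By Baire's theorem and scaling, there are $j$ and $f_0\ge0$ such that
$P_t(f_0+h)\ge0$ whenever $h\ge0$, $\|h\|\le2$, $t\in\Sigma$ and $t\ge j$. For
these $t$, the operator $P_t$ is real. If $|h|\le F$ and $\|F\|\le1$, then
applying this to $F-\Re(\zeta h)$, for $|\zeta|=1$, shows that
$|P_th|\le P_t(F+f_0)$.

For a continuous function $\Phi:[0,2]\to L_p(\Omega)$, put
$[\Phi]=(\int_0^2|\Phi(s)|^p\,ds)^{1/p}$. This is the least upper bound of the
functions $|\int_0^2\varphi(s)\Phi(s)\,ds|$, as $\varphi$ ranges over the unit
ball of $L_{p'}[0,2]$, where $1/p+1/p'=1$. Hence
\begin{equation}\label{dominate}
 [P_t\Phi]\le P_t([\Phi]+f_0)\qquad
 (t\in\Sigma,\ t\ge j,\ \|[\Phi]\|\le1).
\end{equation}

Fix $k$, and let $\nu=\nu_k$ and $L=k\Lambda$ be given by Lemma~\ref{upper}.
There is an integer $0\le b\le L-1$ with $\nu([b,b+1])\ge1/L$. There are also
arbitrarily large integers $m$ such that
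\begin{equation}\label{window}
 \|T_t\|\le2M\|T_m\|\qquad(|t-m|\le L+2).
\end{equation}
Indeed, given an integer $n$, let $m$ maximize $\|T_i\|2^{-|i-n|/(L+2)}$ over
integers $i\ge0$. The maximum exists because $\omega(A)=0$. Then
$\|T_i\|\le2^{|i-m|/(L+2)}\|T_m\|$ for all $i$, which gives \eqref{window}.
Also $\|T_m\|\ge2^{|m-n|/(L+2)}$, so $m\to\infty$ as $n\to\infty$.

Take such an $m$, large, and let $a=m-b-2$. If $t-a$ lies in the support of
$\nu$, then $t\in\Sigma$, $t\ge j$, and $\|T_t-P_t\|\le\epsilon_m\|T_m\|$,
where $\epsilon_m\to0$. Choose $f$ with $\|f\|=1/(2M)$ and
$\|T_mf\|\ge\|T_m\|/(4M)$. Put
\[
 \Phi(s)=T_sf,\qquad F=[\Phi]+f_0,\qquad
 Z=\Bigl(\int_{m-1}^m|T_sf|^p\,ds\Bigr)^{1/p}.
\]
Then $\|[\Phi]\|\le1$ and $\|Z\|\ge\|T_m\|/(4M^2)$. Choose a unit vector
$g\ge0$ in $L_{p'}(\Omega)$ with $\langle Z,g\rangle=\|Z\|$. For $t$ as above,
\eqref{dominate} gives
\[
 \Re\langle T_tF,g\rangle\ge\langle[T_t\Phi],g\rangle
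 -(2+\|f_0\|)\epsilon_m\|T_m\|.
\]
Here $[T_t\Phi]\ge0$ always, and $[T_t\Phi]\ge Z$ when $t-a\in[b,b+1]$.
Integrating with respect to $\nu$, we obtain
\[
 (1+\|f_0\|)\|T_aT_\nu\|\ge
 \Bigl(\frac1{4M^2L}-(2+\|f_0\|)\epsilon_m\Bigr)\|T_m\|.
\]
On the other hand, Lemma~\ref{upper} and \eqref{window} give
$\|T_aT_\nu\|\le2M^2(L+1)2^{-k}\|T_m\|$. Letting $m\to\infty$, we conclude that
\[
 2^k\le8M^4(1+\|f_0\|)\,k\Lambda(k\Lambda+1),
\]
which is false for large $k$.

(ii) In this part, constants $\kappa$ depend only on $p$. Let
$\T=\R/2\pi\mathbb Z$, with normalized measure, and let $q=\max\{p,p'\}$. Fix
$n$, $L$ and $\epsilon$, and apply Lemma~\ref{dirichlet} to $\Sigma\cap[0,L]$.
By Khintchine's inequality, we can choose signs so that
\[
 x(\theta)=\sum_{k=1}^d\pm\sqrt{2\pi_k}\,\cos k\theta
\]
satisfies $\|x\|_{2q}\le\kappa$. (Here $\pi_k$ are the weights from the lemma.)
We have $\int x=0$, $\int x^2=1$, and $\|x(\cdot+nt)-x\|_2\le\epsilon$ for
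$t\in\Sigma\cap[0,L]$. By H\"older's inequality, for these $t$ we have
$\|x(\cdot+nt)-x\|_q\le\epsilon'$, where $\epsilon'\to0$ with $\epsilon$.

Let $X=\ell_p(L_p(\T))$, and let $S_t$ be the positive group that rotates each
coordinate by $nt$. Let $X_0$ be the invariant subspace on which every
coordinate has mean zero. Write $1_j$ and $x_j$ for the functions $1$ and $x$
placed in the $j$th coordinate, $j\ge1$. Together these vectors are
$\kappa$-equivalent to the unit vector basis of $\ell_p$. Let $\Pi$ be the
projection onto their closed span, given in each coordinate by
$f\mapsto\int f+x\int fx$. Then $\|\Pi\|\le\kappa$, and
\[
 \|(S_t-I)\Pi\|+\|\Pi(S_t-I)\|\le\kappa\epsilon'\qquad(t\in\Sigma\cap[0,L]).
\]
Define $W:X\to X_0$ to be the identity on $\ker\Pi$, with $W1_j=x_{2j-1}$ and
$Wx_j=x_{2j}$. This is an isomorphism onto $X_0$, with
$\|W\|,\|W^{-1}\|\le\kappa$. Put $U_t=e^{tB}=W^{-1}S_tW$. This group on $X$ is
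bounded by $\kappa$, and $\|B^{-1}\|\le\kappa/n$, since differentiation is
invertible on the functions of mean zero. Now $W-I=\Pi(W-I)\Pi$, and
\[
 W(U_t-S_t)=(S_t-I)(W-I)-(W-I)(S_t-I).
\]
Thus $\|U_t-S_t\|\le\kappa\epsilon'$ for $t\in\Sigma\cap[0,L]$.

On $\ell_p^n(X)$, let $A_n=I\otimes B+3C_n\otimes I-2$, and let
$P_t^{(n)}=e^{-2t}e^{3tC_n}\otimes S_t$, which is positive. Then
\[
 \|e^{tA_n}-P_t^{(n)}\|\le e^{-2t}\|e^{3tC_n}\|\,\|U_t-S_t\|.
\]
Since $\|e^{3tC_n}\|$ grows at most polynomially, we can choose $L$ so that the
right hand side is at most $\delta e^{-t}$ for $t\ge L$. We then choose
$\epsilon$ so that the same holds for $t\in\Sigma\cap[0,L]$. Finally let $A_0=0$
and $P_t^{(0)}=I$ on $\C$, and take the $\ell_p$ sums over $n\ge0$. For $n\ge1$,
\[
 \kappa^{-1}e^{-2t}\|e^{3tC_n}\|\le\|e^{tA_n}\|\le\kappa e^t,
\]
so the resulting semigroup is strongly continuous, with $\omega(A)=1$. By
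\eqref{resolvent}, the only point of $\sigma(A)$ with real part greater than
$-2$ is $0$. Hence $s(A)=0$.
\end{proof}

One case is left undecided. Suppose that we insist both on a classical $L_p$
space and on exact positivity at the times in a compact set
$K\subset(0,\infty)$. Theorem~\ref{main} shows that $s(A)=\omega(A)$ follows if
$K$ is not a weak Dirichlet set, and that it does not follow if $K$ is a
Dirichlet set. We do not know where the line falls between these two
conditions.

\end{document}
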